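\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}:}

\begin{document}

\title[Growth of multi-type continuous-state branching processes]
{Almost sure growth of multi-type continuous-state branching processes without irreducibility or moment conditions}
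\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou, Palau and Ren proved that an irreducible supercritical continuous-state branching process with finitely many types and finite means converges almost surely after exponential rescaling, the limit being non-trivial exactly under an $x\log x$ condition. We remove irreducibility and all moment assumptions. For a non-explosive, non-singular process we give an integral test which is necessary and sufficient for the growing types to have deterministic orders of magnitude. When the test holds, we find an almost sure equivalent for each of these types by means of a differential equation with truncated means. The test holds for some processes with infinite means, and always when the means are finite, in which case non-singularity is not needed either. Whether or not it holds, each growing type follows a deterministic curve up to a time error $O(\log t)$, and this order is optimal.
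\end{abstract}

\maketitle

\section{Introduction}

Let $E=\{1,\dots,d\}$ be a finite set of types. We write $e_1,\dots,e_d$ for the unit vectors of $\R^d$ and $|x|=\max_i|x_i|$, and we read inequalities between vectors coordinatewise. The symbols $\sim$, $\asymp$, $O$ and $o$ refer to $t\to\infty$ unless stated otherwise. A multi-type continuous-state branching process (MCSBP) is a c\`adl\`ag strong Markov process $X_t=(X_t(i))_{i\in E}$ in $\R_+^d$, with laws $\p_x$, such that
\begin{equation}\label{laplace}
\E_x\big[\e^{-\bra{f}{X_t}}\big]=\e^{-\bra{x}{v(t,f)}},\qquad v(t,f)=f-\int_0^t\psi(v(s,f))\,\ud s,\qquad x,f\in\R_+^d .
\end{equation}
Here the branching mechanism is
\begin{equation*}
\psi_i(u)=-\sum_{j}b_{ij}u_j+c_iu_i^2+\int\Big(\e^{-\bra{u}{z}}-1+\sum_ju_j(z_j\wedge1)\Big)\mu_i(\ud z),\qquad u\in\R_+^d,
\end{equation*}
where $b_{ij}\in\R$, $c_i\ge0$, and the measures $\mu_i$ on $\R_+^d\setminus\{0\}$ satisfy
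\[
\int(z_i\wedge1)^2\mu_i(\ud z)<\infty,\qquad \int(z_j\wedge1)\mu_i(\ud z)\le b_{ij}\quad(j\ne i).
\]
This is the general form of a mechanism without killing \citep[Theorem 2.7]{dfs}. It is part of our definition that $X$ does not explode, but nothing else is assumed about the tails of the $\mu_i$. The process started from $x+y$ is distributed as the sum of independent copies started from $x$ and $y$; this is the branching property.

For $r\ge1$ put $\bar\mu_{ij}(r)=\mu_i(z_j>r)$ and define the truncated moments
\[
m_{ij}(r)=b_{ij}+\int_1^r\bar\mu_{ij}(s)\,\ud s,\qquad V_{ij}(r)=2c_j\mathbf 1_{\{i=j\}}+\int(z_j\wedge r)^2\mu_i(\ud z).
\]
The \emph{means} are $m_{ij}=m_{ij}(\infty)\in(-\infty,\infty]$. Directly from the definitions,
\begin{equation}\label{elementary}
r^2\bar\mu_{ij}(r)\le V_{ij}(r),\qquad\text{and, for } i\ne j,\qquad V_{ij}(r)\le r\,m_{ij}(r),\quad \frac{m_{ij}(r)}{r}\downarrow0\ \text{ as } r\uparrow\infty.
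\end{equation}
By \citet[Theorem 2.12]{dfs}, $X$ is a semimartingale whose characteristics at time $t$ are $\sum_iX_{t-}(i)$ times the L\'evy triplet of $\psi_i$. Marking each jump with a parent type, we split its jump measure into point processes $N_i$ with compensators $X_{t-}(i)\,\ud t\,\mu_i(\ud z)$. For any deterministic c\`adl\`ag truncation level $H_j(t)\ge1$ we then have
\begin{equation}\label{sde}
\ud X_t(j)=\sum_iX_t(i)\,m_{ij}(H_j(t))\,\ud t+\ud M_t(j)+\ud J_t(j).
\end{equation}
Here $J_t(j)=\sum_{s\le t}(X_s(j)-X_{s-}(j)-H_j(s))^+$, and $M(j)$ is a locally square-integrable martingale with $\ud\langle M(j)\rangle_t=\sum_iX_t(i)V_{ij}(H_j(t))\,\ud t$.

\citet[Theorems 1.3 and 1.4]{kpr} considered the case in which the matrix $(m_{ij})$ is finite and irreducible, with Perron root $\lambda>0$ and left Perron vector $\widehat\phi$. They proved that
\begin{equation}\label{kpr}
\e^{-\lambda t}X_t\longrightarrow W_\infty\widehat\phi\qquad \p_x\text{-a.s.},
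\end{equation}
and that, for $x\neq0$, the variable $W_\infty$ is not identically zero if and only if $\sum_i\int|z|\log^+|z|\,\mu_i(\ud z)<\infty$. This is the analogue of the theorem of \citet{ks66}. It was extended to processes with immigration by \citet{bpp} and to non-local superprocesses by \citet{py}; see \citet{ad} and \citet{bbc} for particle systems with infinitely many types. When the $x\log x$ condition fails, another norming is needed. One was found by \citet{seneta68} and \citet{heyde} for Galton--Watson processes, by \citet{grey74} for one continuous type, by \citet{hoppe} for irreducible multi-type Galton--Watson processes, and by \citet{rsz} for a class of superprocesses. All these results assume finite means and some form of irreducibility.

For reducible Galton--Watson processes, \citet{ks67} studied normings of the form $n^r\rho^n$ under $x\log x$ conditions, and \citet{janson} treats triangular urns and branching processes with moments of order greater than one. For one type with infinite mean there is no linear norming \citep{seneta69}, although there are non-linear ones \citep{grey77,sb}. Our aim is to decide when a general MCSBP has deterministic rates of growth, and to find these rates.

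\medskip
Write $i\to j$ if $i\ne j$ and $b_{ij}>0$. For $i\neq j$, the function $\psi_i$ is strictly decreasing in $u_j$ if $i\to j$; otherwise it does not depend on $u_j$, and $m_{ij}=V_{ij}(r)=0$. Write $i\rightsquigarrow k$ if $i=k$ or there is a directed path from $i$ to $k$. The strongly connected components of this graph are called \emph{classes}. A type is \emph{upstream} of a class $C$ if it leads to $C$ without belonging to it. If a set of types contains all types that lead to it, then the restriction of $X$ to this set is again an MCSBP.

Let $\lambda_C$ be the increasing limit, as $r\to\infty$, of the Perron root of $(m_{ij}(r))_{i,j\in C}$. It is finite exactly when $m_{ij}<\infty$ for all $i,j\in C$. The class $C$ is \emph{supercritical} if $\lambda_C>0$. It is \emph{singular} if $\lambda_C=0$ and $V_{ij}(1)=0$ for all $i,j\in C$. A singular class has no internal randomness and neither grows nor decays, so it acts as a source of immigration.

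A \emph{growth set} is a non-empty set consisting of all types accessible from some family of supercritical classes. Let $\cS$ be the random set of types accessible from those supercritical classes on which $(X_t)_{t\ge0}$ is unbounded. Thus $\cS$ is empty or a growth set, and our first result identifies it as the set of types that grow exponentially or faster.

\begin{proposition}\label{growing}
There is $\delta>0$ such that the following assertions hold $\p_x$-a.s., for every $x$.
\begin{enumerate}
\item If $k\in\cS$, then $X_t(k)\ge\e^{\delta t}$ for all large $t$.
\item If no class is singular and $k\notin\cS$, then $\int_0^\infty X_t(k)\,\ud t<\infty$.
\item If all means are finite and $k\notin\cS$, then $X_t(k)\le\e^{o(t)}$.
\end{enumerate}
Moreover, $\p_x(\cS=S)>0$ whenever $S$ is a growth set and $x$ has support $S$.
\end{proposition}

Fix a growth set $S$. A \emph{profile} for $S$ is a solution $g=(g_j)_{j\in S}$ of
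\begin{equation}\label{ode}
g_j'(t)=\sum_{i\in S}g_i(t)\,m_{ij}(g_j(t)),\qquad j\in S,
\end{equation}
with $g_j(0)\ge1$ and $g_j'(0)>0$ for all $j\in S$. We shall see that profiles exist and are increasing, and that they are defined for all $t\ge0$ if $\lambda_C<\infty$ for every class $C\subset S$. Our integral test is
\begin{equation}\tag{H}\label{H}
\lambda_C<\infty\ \text{ for every class } C\subset S,\qquad\text{and}\qquad\sum_{i,j\in S}\int_0^\infty g_i(t)\,\mu_i\big(z_j>g_j(t)\big)\,\ud t<\infty .
\end{equation}
For distinct $i,j\in S$ put
\begin{equation}\label{rates}
a_{ji}(t)=\frac{g_i(t)\,m_{ij}(g_j(t))}{g_j(t)},\qquad\text{and, for a class } C\subset S,\qquad \alpha_C(t)=\sum_{j\in C}\sum_{i\in S\setminus C}a_{ji}(t).
\end{equation}
We call $C$ \emph{leading} if its relative inflow $\alpha_C$ is integrable on $[0,\infty)$. The contribution $g^C=(g^C_k)_{k\in S}$ of a leading class to the profile is defined as follows. It equals $g$ on $C$, it vanishes on the other leading classes, and on the remaining types it solves the linear system
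\[
(g_k^C)'(t)=\sum_{i\in S}g^C_i(t)\,m_{ik}(g_k(t)),\qquad g^C_k(0)=0 .
\]
Finally, let $\Lambda_k=\max\{\lambda_C: C\subset S,\ C\rightsquigarrow k\}>0$.

\begin{theorem}\label{main}
Suppose that no class is singular. Let $S$ be a growth set and $g$ a profile for $S$.
\begin{enumerate}
\item Suppose that \eqref{H} holds. Then $g_k'/g_k\to\Lambda_k$ and $\sum_Cg_k^C\sim g_k$ for all $k\in S$. For every $x$ there are random variables $W_C$ such that, $\p_x$-a.s.\ on $\{\cS=S\}$, we have $0<W_C<\infty$ and
\begin{equation}\label{equivalent}
X_t(k)\sim\sum_{C\ \mathrm{leading}}W_C\,g^C_k(t)\qquad\text{for every } k\in S.
\end{equation}
In particular, $X_t(k)\asymp g_k(t)$.
\item Suppose that \eqref{H} fails. Then, for every $x$ and all deterministic positive functions $h_k$,
\[
\p_x\big(\cS=S\ \text{ and }\ X_t(k)\asymp h_k(t)\text{ for every }k\in S\big)=0 .
\]
\end{enumerate}
\end{theorem}

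It follows that \eqref{H} does not depend on the choice of profile. When the means are finite, no hypothesis at all is required.

\begin{theorem}\label{finite}
Let $X$ be any MCSBP with finite means, singular classes being allowed. Then \eqref{H} holds for every growth set and every profile, and so do the conclusions of Theorem \ref{main}(1).
\end{theorem}

\begin{remark}
In the setting of \eqref{kpr}, Theorem \ref{finite} gives $X_t(k)\sim W_E\,g_k(t)$ whenever $X$ is unbounded. Let $\phi$ be the right Perron vector with $\bra{\phi}{\widehat\phi}=1$, and let $Z=\bra{\phi}{g}$. Since $g_k'/g_k\to\lambda$, equation \eqref{ode} shows that every limit point of $g/Z$ is a left Perron vector, so $g/Z\to\widehat\phi$. Moreover, $\lambda-Z'/Z$ is comparable to $\sum_{i,j}(m_{ij}-m_{ij}(g_j))$. This is integrable exactly when $\sum_{i,j}\int_1^\infty(m_{ij}-m_{ij}(r))\,\ud r/r<\infty$, which is the $x\log x$ condition. We thus recover \eqref{kpr}, and we also obtain the true rate of growth and the limiting proportions of types when $W_\infty=0$.
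\end{remark}

\begin{remark}
Three examples show what can happen in the reducible case. In (a) and (b) we take $d=2$, $X_0=e_1$ and $X_t(1)=\e^t$, and we put $y=g_2/g_1$.

(a) Let $\psi_1(u)=-u_1-\int_1^\infty(1-\e^{-u_2z})z^{-2}\ud z$ and $\psi_2(u)=-\lambda u_2$ with $\lambda\ne0$, so that $m_{12}=\infty$. Then $y'=(\lambda-1)y+t+\log y+\mathrm{const}$, and the integrand in \eqref{H} is $1/y$. If $\lambda<1$, then $y\sim t/(1-\lambda)$ and $X_t(2)$ has no deterministic order. If $\lambda=1$, then $y\sim t^2/2$ and $X_t(2)\sim t^2\e^t/2$ almost surely, although $\E[X_t(2)]=\infty$.

(b) Let $\psi_1(u)=-u_1-u_2$ and $m_{22}(r)=1-q/\log r$ for large $r$, where $q>0$. Then $y'=1-(q+o(1))y/t$, so $X_t(2)\sim t\e^t/(1+q)$ almost surely, whereas $\E[X_t(2)]=t\e^t$. The mean is of the right order, but a fixed fraction of it is lost in the limit.

(c) Let $d=3$, with edges $1\to3$ and $2\to3$ only. Take $m_{13}(r)=m_{23}(r)=-m_{33}(r)=1$, and let $m_{11}(r)$ and $m_{22}(r)$ equal $1-(2\pm\cos\log\log r)/\log r$ for large $r$. Absorbing constants into $W_1$ and $W_2$, we find on $\{\cS=E\}$ that
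$X_t(3)\sim t^{-2}\e^t\,(W_1\e^{-\sin\log t}+W_2\e^{\sin\log t})$.
So the terms of the sum in \eqref{equivalent} may oscillate relative to each other.
\end{remark}

When \eqref{H} fails, a weaker law of growth survives.

\begin{theorem}\label{universal}
Suppose that no class is singular. Let $S$ be a growth set and $k\in S$. There exist a deterministic increasing function $h$ and a constant $K$ such that, for every $x$ and $\p_x$-a.s.\ on $\{\cS=S\}$,
\begin{equation}\label{clock}
h(t-K\log t)\le X_t(k)\le h(t+K\log t)\qquad\text{for all large }t .
\end{equation}
There is such a process with two types for which no increasing $h$ satisfies \eqref{clock} with $K<1/6$.
\end{theorem}

Two limitations should be noted. The test \eqref{H} concerns all the types of $S$ together, and does not decide whether one type has a deterministic order when a type upstream of it has none. Also, when singular classes and infinite means are both present, we obtain only a sufficient condition for \eqref{equivalent}, namely Proposition \ref{core}.

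Cutting the jumps at the expected size of the population is a classical device; see \citet{ah} and \citet{kpr}. Here each type is cut at its own level $g_j(t)$. The ratios $X_t(j)/g_j(t)$ then solve a noisy averaging system governed by backward products of stochastic matrices, as in the theory of varying environments; compare \citet{jones}. The noise is controlled by a maximal inequality which requires no mixing.

Section \ref{sec:growing} contains the proof of Proposition \ref{growing}. Section \ref{sec:profile} studies the profiles and the averaging system. Theorems \ref{main} and \ref{finite} are proved in Section \ref{sec:main}, and Theorem \ref{universal} in Section \ref{sec:universal}.

\section{The growing types}\label{sec:growing}

We start with three general facts. First, by It\^o's formula, for any $C^1$ function $u$ with values in $\R_+^d$,
\begin{equation}\label{ito}
\e^{-\bra{u(t)}{X_t}}-\int_0^t\e^{-\bra{u(s)}{X_s}}\bra{\psi(u(s))-u'(s)}{X_s}\,\ud s\quad\text{is a local martingale.}
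\end{equation}
Secondly, let $L\ge1$ and $w=\sum_ju_j(z_j\wedge L)$. From $1-\e^{-\bra uz}\ge w-w^2/2$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{psilower}
-\psi_i(u)\ge\sum_jm_{ij}(L)u_j-d\sum_jV_{ij}(L)u_j^2 .
\end{equation}
Thirdly, for every $t>0$,
\begin{equation}\label{means}
\E_{e_i}[X_t(k)]>0\ \text{ if } i\rightsquigarrow k,\qquad \E_{e_k}[X_t(k)]=\infty\ \text{ if } k\in C \text{ and } \lambda_C=\infty .
\end{equation}
Indeed, as $X$ does not explode, Dini's theorem gives $\sup_{s\le t}|v(s,\theta e_k)|\to0$ as $\theta\downarrow0$. For $0<\eps\le1/L$ and small $\theta$, \eqref{psilower} therefore yields $\partial_sv\ge(m(L)-\eps V(L))v$ on $[0,t]$. This matrix has non-negative off-diagonal entries by \eqref{elementary}, so $v(t,\theta e_k)\ge\theta\e^{t(m(L)-\eps V(L))}e_k$. By Jensen's inequality, $v_i(t,\theta e_k)\le\theta\E_{e_i}[X_t(k)]$. Hence $\E_{e_i}[X_t(k)]\ge(\e^{tm(L)})_{ik}$ for every $L$, which implies \eqref{means}.

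\begin{lemma}\label{spread}
There are $\kappa,\eta>0$ such that, $\p_x$-a.s., the following holds for all large $t$. If $i\rightsquigarrow k$ and $X_t(i)\ge t$, then $X_{t+s}(k)\ge\kappa X_t(i)$ for all $s\in[1,1+\eta]$.
\end{lemma}

\begin{proof}
By \eqref{means} and right-continuity, there are $\eps,\eta>0$ such that $\p_{e_i}(\inf_{[1,1+2\eta]}X(k)\ge\eps)\ge\eps$ whenever $i\rightsquigarrow k$. If $y_i\ge l\in\N$, the branching property and Hoeffding's inequality give
\[
\p_y\Big(\inf_{[1,1+2\eta]}X(k)<\eps^2l/2\Big)\le\e^{-\eps^2l/2}.
\]
Apply this at the stopping times $\sigma_{n,l}=\inf\{t\ge n\eta:X_t(i)>l\}$, for positive integers $n$ and $l$ with $l\ge n\eta-1$. The bounds are summable. So, almost surely, for all but finitely many of these pairs with $\sigma_{n,l}<\infty$, we have $X(k)\ge\eps^2l/2$ on $[\sigma_{n,l}+1,\sigma_{n,l}+1+2\eta]$. Given a large $t$ with $X_t(i)\ge t$, take $n=\lfloor t/\eta\rfloor$ and $l=\lceil X_t(i)\rceil-1$. Then $\sigma_{n,l}\in[t-\eta,t]$, and the claim follows with $\kappa=\eps^2/4$.
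\end{proof}

\subsection{Proof of Proposition \ref{growing}}
Vectors indexed by a subset of $E$ are extended by zero.

\step{(i) Exponential growth}
Choose $L$ and $\delta>0$ such that, for each supercritical class $C$, the Perron root of $(m_{ij}(L))_{i,j\in C}$ exceeds $3\delta$. Fix such a class. By \eqref{psilower}, a small multiple $f$ of the corresponding right Perron vector satisfies
\begin{equation}\label{sub}
\psi(rf)\le-2\delta rf,\qquad 0\le r\le1 .
\end{equation}
For the coordinates outside $C$ we have used that $\psi_i(u)\le0$ when $u_i=0$. By \eqref{ito}, $Y_t=\exp(-\e^{-2\delta t}\bra f{X_t})$ is a supermartingale, and hence
\[
\p_y\Big(\inf_{t\ge0}\e^{-2\delta t}\bra f{X_t}<1\Big)\le\e^{1-\bra fy}.
\]
Use this at the first time that $\bra f{X_t}>n$, and let $n\to\infty$. We find that $\liminf\e^{-2\delta t}\bra f{X_t}>0$ a.s.\ on the event that $X$ is unbounded on $C$. Together with Lemma \ref{spread}, this proves (1).

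If $\bra fy>0$, then $\E_y[Y_\infty]<1$, so $X$ is unbounded on $C$ with positive probability. A process started from $x$ with support $S$ vanishes off $S$, and it is a sum of independent processes started in the individual classes. This gives $\p_x(\cS=S)>0$.

\step{(ii) Finite occupation}
We argue by induction along the order of the classes. Fix $C$, let $I_t$ be the integral over $[0,t]$ of the total mass upstream of $C$, and let $\sigma_n=\inf\{t:I_t\ge n\}$. On $\{C\not\subset\cS\}$ no upstream type is in $\cS$, so $I_\infty<\infty$ by the induction hypothesis.

We first check that $X$ is bounded on $C$, a.s.\ on this event. For $\lambda_C>0$ this follows from the definition of $\cS$. For $\lambda_C\le0$, let $\phi$ be the right Perron vector of $(m_{ij})_{i,j\in C}$. Then
\begin{equation}\label{convex}
\psi_i(r\phi)=-\lambda_Cr\phi_i+c_ir^2\phi_i^2+\int\big(\e^{-r\bra\phi z}-1+r\bra\phi z\big)\mu_i(\ud z)\ge0,\qquad i\in C,\ r>0 .
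\end{equation}
By \eqref{ito}, $1-\e^{-r\bra\phi{X_t}}+(n-I_t)|\psi(r\phi)|$, stopped at $\sigma_n$, is a non-negative supermartingale. Its initial value tends to $0$ as $r\downarrow0$, so the maximal inequality shows that $\bra\phi{X_t}$ is a.s.\ bounded on $\{\sigma_n=\infty\}$.

Next, there is $f\ge0$ with support $C$ such that the numbers $\psi_i(f)$, $i\in C$, are non-zero and of the same sign. For $\lambda_C>0$, use \eqref{sub}. For $\lambda_C\le0$, start from $f=\phi$. As $C$ is not singular, \eqref{convex} is strict for at least one index. If $\psi_j(f)>0$, a slight decrease of $f_j$ preserves this inequality, decreases no other $\psi_i(f)$, and strictly increases $\psi_i(f)$ when $i\to j$. Finitely many such changes make every $\psi_i(f)$, $i\in C$, positive. Now \eqref{ito} gives
\[
\E_x\int_0^{\sigma_n}\e^{-\bra f{X_t}}\sum_{i\in C}|\psi_i(f)|X_t(i)\,\ud t\le1+n|\psi(f)|,
\]
and (2) follows from the boundedness of $X$ on $C$.

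\step{(iii) Subexponential growth}
We use the same induction, and only the case $\lambda_C\le0$ needs an argument. With finite means and $\eps>0$,
\[
\e^{-\eps t}\bra\phi{X_t}-\int_0^t\e^{-\eps s}\sum_{i\notin C}\sum_{j\in C}X_s(i)m_{ij}\phi_j\,\ud s
\]
is a local supermartingale. Stopped when the integral reaches $n$, it is bounded below, and so has bounded paths. On $\{C\not\subset\cS\}$ the integral converges by the induction hypothesis. Hence $\bra\phi{X_t}=O(\e^{\eps t})$ there, which proves (3).\hfill$\square$

\section{Profiles and the ancestral chain}\label{sec:profile}

Fix a growth set $S$. In this section all indices range over $S$. There exist $L\ge1$, $\rho>0$ and $\nu\in(0,\infty)^S$ such that
\begin{equation}\label{nu}
\sum_i\nu_i\,m_{ij}(L)\ge2\rho\,\nu_j,\qquad j\in S .
\end{equation}
To see this, take $L$ large and let the row vector $w$ be the sum of the left Perron vectors of $(m_{ij}(L))_{i,j\in C}$ over the supercritical classes $C\subset S$. Then $w\,m(L)\ge2\rho w$ for some $\rho>0$, and $\nu=w\e^{m(L)}$ is as required. A large multiple of $\nu$ is the initial value of a profile.

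Let $g$ be any profile. With the rates \eqref{rates}, define $A(t)$ and $P(t,s)$, $s\le t$, by
\[
(A(t)r)_j=\sum_{i\ne j}a_{ji}(t)(r_i-r_j),\qquad\partial_tP(t,s)=A(t)P(t,s),\qquad P(s,s)=\mathrm{Id}.
\]
The matrices $P(t,s)$ are stochastic, and $P(t,s)=P(t,u)P(u,s)$. They are the transition matrices of a Markov chain $\xi$ which runs \emph{backwards} in time and jumps from $j$ to $i$ at rate $a_{ji}$. We call it the ancestral chain. It never returns to a class that it has left.

Put $\ell_j=g_j'/g_j$, $\beta_j=\sum_ig_i\bar\mu_{ij}(g_j)$ and $\beta=\sum_j\beta_j$, so that the integral in \eqref{H} is $\int_0^\infty\beta$. As long as $\ell>0$, differentiating \eqref{ode} gives $\ell_j'=(A\ell)_j+\beta_j\ell_j$ almost everywhere, that is,
\begin{equation}\label{ell}
\ell(t)=P(t,s)\ell(s)+\int_s^tP(t,u)\big(\beta_j(u)\ell_j(u)\big)_{j\in S}\,\ud u .
\end{equation}
It follows that $\ell_j(t)\ge\ell_*:=\min_i\ell_i(0)>0$ for as long as $g$ exists.

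Suppose now that $\lambda_C<\infty$ for all $C\subset S$. Given the upstream coordinates, the right-hand side of \eqref{ode} on a class has at most linear growth, by \eqref{elementary}. So $g$ exists for all time, and grows at least exponentially. If $i\to j$, then $b_{ij}g_i\le g_j'-b_{jj}g_j\le(1+|b_{jj}|/\ell_*)g_j'$, and of course $g_j\le g_j'/\ell_*$. The substitution $r=g_j(t)$ therefore shows that
\begin{equation}\label{finitemean}
m_{ij}<\infty\quad\Longrightarrow\quad\int_0^\infty g_i(t)\,\bar\mu_{ij}(g_j(t))\,\ud t<\infty .
\end{equation}

\subsection{Asymptotics under the integral test}
Assume \eqref{H} in this subsection. By \eqref{ell} and Gronwall's lemma, $\ell$ is bounded. In particular,
\begin{equation}\label{shift}
g_j(t+s)\asymp g_j(t)\qquad\text{for every fixed } s .
\end{equation}
Since $\sum_{i\ne j}a_{ji}\le\ell_j+|b_{jj}|$, the rates are bounded. Since $a_{ji}\ge b_{ij}g_i/g_j$, we have $g_i=O(g_j)$ whenever $i\rightsquigarrow j$. Thus $g_i\asymp g_j$ inside a class, and the rates along the edges of a class are bounded away from zero. Hence there is $\theta>0$ such that
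\begin{equation}\label{doeblin}
P(t,s)_{ji}\ge\theta\qquad\text{if $i,j$ are in the same class and } 1\le t-s\le2 .
\end{equation}
For a leading class $C$, the vector $p^C=(g_k^C/g_k)_{k\in S}$ satisfies $(p^C_k)'=(Ap^C)_k$ off the leading classes. So $p^C_k(t)$ is the probability that the chain, started from $k$ at time $t$ and run down to time $0$, visits a leading class and that the first one is $C$. For $r:[0,\infty)\to\R^S$ write
\[
\Delta_s(r)=\sup_{t\ge s}|r(t)-P(t,s)r(s)| .
\]

\begin{lemma}\label{consensus}
Suppose that $r$ is bounded and $\Delta_s(r)\to0$ as $s\to\infty$. Then there are numbers $w_C$ such that
\[
r_k(t)-\sum_{C\ \mathrm{leading}}w_C\,p^C_k(t)\to0,\qquad k\in S .
\]
In particular $r_j(t)\to w_C$ for $j\in C$, and, taking $r\equiv1$, $\sum_Cp_k^C(t)\to1$.
\end{lemma}

\begin{proof}
The probability that the chain leaves a leading class at a time greater than $s$ is at most $\eps_s=\sum_{C\text{ leading}}\int_s^\infty\alpha_C$, and $\eps_s\to0$. So, for $j$ in a leading class $C$ and uniformly in $t\ge s$,
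\[
\min_{i\in C}r_i(s)-o(1)\le r_j(t)\le\max_{i\in C}r_i(s)+o(1)\qquad\text{as }s\to\infty .
\]
Therefore the minimum and the maximum converge, to $w^-$ and $w^+$ say. Taking $t=s+1$ and using \eqref{doeblin}, we get $w^+\le(1-\theta)w^++\theta w^-$. Hence $w^-=w^+=:w_C$.

Now let $C$ be a class which is not leading. By \eqref{doeblin}, a chain which is in $C$ at time $n+2$ leaves $C$ during $[n,n+1]$ with probability at least $\theta\int_n^{n+1}\alpha_C$. These numbers have infinite sum over the even or over the odd $n$. Thus, for fixed $s$,
\begin{equation}\label{exit}
\text{the probability of staying in $C$ throughout $[s,t]$ tends to $0$ as $t\to\infty$.}
\end{equation}
The chain changes class fewer than $d$ times. Applying \eqref{exit} on $d$ consecutive long intervals, we see that it visits a leading class during $[s,t]$ with probability tending to $1$. Consequently
\[
\limsup_{t\to\infty}\Big|r_k(t)-\sum_Cw_Cp^C_k(t)\Big|\le\Delta_s(r)+\max_{C\text{ leading}}\max_{j\in C}|r_j(s)-w_C|+2\eps_s\sup|r| ,
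\]
and it remains to let $s\to\infty$.
\end{proof}

The next lemma shows that \eqref{H}, which concerns only the large jumps, also controls the small ones.

\begin{lemma}\label{variance}
We have $\ell_k\to\Lambda_k$ for all $k\in S$, and $\gamma:=\sum_{i,j}g_iV_{ij}(g_j)/g_j^2$ is integrable on $[0,\infty)$.
\end{lemma}

\begin{proof}
Below, $K$ denotes a constant whose value may change. We use twice the following fact: if $y\ge0$ is locally absolutely continuous and eventually $y'\le-\eps y+K\beta$, with $\eps>0$, then $y$ is integrable.

We prove the first claim by induction along the classes. Fix $C$, let $\Lambda$ be the common value of $\Lambda_j$ on $C$, and assume that $\ell_i\to\Lambda_i$ upstream of $C$. Choose $\eps>0$ so that no $\lambda_{C'}$ lies in $(\Lambda-4\eps,\Lambda)$. Let $\phi$ be the right Perron vector of $(m_{ij})_{i,j\in C}$ and $Z=\sum_{j\in C}\phi_jg_j$. For each edge $i\to j$ entering $C$, put $f_{ij}=\phi_jg_im_{ij}(g_j)$, so that $f_{ij}\asymp a_{ji}Z$. Call the edge slow if $\Lambda_i<\Lambda$ and fast if $\Lambda_i=\Lambda$. Let $F_1$ and $F_2$ be the sums of the $f_{ij}$ over the slow and the fast edges respectively. Then
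\begin{equation}\label{ZF}
Z'=(\lambda_C+o(1))Z+F_1+F_2,\qquad0\le f_{ij}'-\ell_if_{ij}\le K\beta Z .
\end{equation}

We claim that there is $G\asymp Z$ with $G'\ge(\Lambda-o(1))G$. If $\lambda_C=\Lambda$, take $G=Z$. Otherwise there is a fast edge, and we take $G=F_2$. Only the bound $Z=O(G)$ needs proof. By \eqref{ZF}, $U=\eps Z+F_1$ eventually satisfies $U'\le(\Lambda-2\eps+K\beta)U+\eps G$. Hence $(U/G)'\le(-\eps+K\beta)U/G+\eps$, and $U/G$ is bounded because $\beta$ is integrable. This proves the claim.

By \eqref{ZF} again, eventually $(F_1/G)'\le-\eps F_1/G+K\beta$. So $a_{ji}$ is integrable for every slow edge.

By \eqref{ell}, Lemma \ref{consensus} applies to $r=\ell$ and gives $\ell-\pi\to0$, where $\pi=\sum_{C'}w_{C'}p^{C'}$. If $C$ is leading, then $(F_1+F_2)/Z$ is integrable, so $t^{-1}\log Z\to\lambda_C$. This identifies $w_C=\lambda_C$, and $Z\asymp G$ forces $\lambda_C=\Lambda$. If $C$ is not leading, start the chain from $j\in C$ at time $t$ and let $\tau$ be the time at which it leaves $C$. By the strong Markov property, $\pi_j(t)$ is the expectation of $\pi_{\xi_\tau}(\tau)$, taken to be $0$ if the chain does not leave. By \eqref{exit}, $\tau\to\infty$ in probability as $t\to\infty$. The slow rates being integrable, the exit is along a fast edge with probability tending to $1$. The induction hypothesis now gives $\pi_j(t)\to\Lambda$. In both cases $\ell_j\to\Lambda$ on $C$.

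Finally, let $i=j$ or $i\to j$, and put $Q=g_iV_{ij}(g_j)/g_j^2$. Since $V_{ij}'(r)=2r\bar\mu_{ij}(r)$ almost everywhere,
\[
Q'=(\ell_i-2\ell_j)Q+2\ell_j\,g_i\bar\mu_{ij}(g_j).
\]
As $\ell_i-2\ell_j\to\Lambda_i-2\Lambda_j<0$, the function $Q$ is integrable. The other terms of $\gamma$ vanish.
\end{proof}

\subsection{A maximal inequality}
The constant in the following bound does not depend on the rates. The ranking used in the proof is borrowed from the look-down construction of \citet{dk}.

\begin{lemma}\label{maximal}
Let $M$ be a square-integrable $\R^S$-valued martingale on $[s,\infty)$ with $M_s=0$. Let $U$ solve $\ud U_t=A(t)U_t\,\ud t+\ud M_t$ with $U_s=0$. Then
\[
\E\Big[\sup_{t\ge s}|U_t|^2\Big]\le16d\sum_{j\in S}\E\big[\langle M(j)\rangle_\infty\big].
\]
\end{lemma}

\begin{proof}
It is enough to work on a bounded interval $[s,T]$. For each pair $(j,i)$ take a Poisson clock with intensity $a_{ji}$, independent of everything else. Almost surely the rings are finite in number, distinct, and different from the jump times of $M$. Let $\widehat U$ start from $0$ and have the same increments as $M$ between rings, and replace $\widehat U(j)$ by $\widehat U(i)$ when the clock $(j,i)$ rings. The conditional expectation of $\widehat U$ given $M$ solves the equation defining $U$, so it equals $U$. By Jensen's inequality it suffices to prove the bound for $\widehat U$, with the rings held fixed.

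Trace a line backwards from type $k$ at time $t$, moving from $j$ to $i$ whenever it meets a ring of $(j,i)$. Then $\widehat U_t(k)$ is the sum of the increments of $M$ along this line. We rank the types at each time, also proceeding backwards. At time $T$ assign the ranks $1,\dots,\#S$ arbitrarily. On passing a ring of $(j,i)$, give $i$ the smaller and $j$ the larger of the two ranks that they held, and leave the others unchanged. The rank of a line never increases as it is traced backwards, so the line holds each rank on at most one interval.

Let $M^{(l)}$ be the process, started from $0$, which at each time has the increments of the coordinate of $M$ with rank $l$. The ranks are deterministic, so $M^{(l)}$ is a martingale, and $\sum_l\langle M^{(l)}\rangle=\sum_j\langle M(j)\rangle$. We have shown that
\[
\sup_{[s,T]}|\widehat U|\le2\sum_l\sup_{[s,T]}|M^{(l)}| .
\]
The inequalities of Cauchy--Schwarz and Doob complete the proof.
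\end{proof}

\section{Proof of Theorems \ref{main} and \ref{finite}}\label{sec:main}

Both directions rest on one identity. Let $H=(H_j)_{j\in S}$ be a truncation level as in \eqref{sde}, and let $Y$ be a positive solution of the linear system
\begin{equation}\label{linear}
Y_j'=\sum_{i\in S}Y_i\,m_{ij}(H_j),\qquad j\in S .
\end{equation}
By \eqref{sde}, the ratios $R_t(j)=X_t(j)/Y_j(t)$, $j\in S$, satisfy
\begin{equation}\label{ratio}
\ud R_t(j)=\sum_{i\in S}\frac{Y_i\,m_{ij}(H_j)}{Y_j}\big(R_t(i)-R_t(j)\big)\ud t+\frac{\ud M_t(j)}{Y_j}+\frac{\ud J_t(j)}{Y_j}+\sum_{i\notin S}\frac{X_t(i)\,m_{ij}(H_j)}{Y_j}\,\ud t .
\end{equation}

\subsection{Sufficiency of the test}
The next result makes no assumption about singular classes.

\begin{proposition}\label{core}
Let $g$ be a profile for $S$ satisfying \eqref{H}, and put
\[
\iota(t)=\sum_{i\notin S}\sum_{j\in S}X_t(i)\frac{m_{ij}(g_j(t))}{g_j(t)} .
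\]
Then \eqref{equivalent} holds, with $0<W_C<\infty$, $\p_x$-a.s.\ on the event that $\int_0^\infty\iota<\infty$ and $\min_{k\in S}X_t(k)\to\infty$.
\end{proposition}

\begin{proof}
Take $Y=H=g$, so that the first term on the right of \eqref{ratio} is $(A(t)R_t)_j\,\ud t$. Call a jump $z$ at time $t$ big if $z_j>g_j(t)$ for some $j\in S$. By \eqref{elementary}, the rate of big jumps is at most
\begin{equation}\label{ratebound}
\sum_{j\in S}\frac{1}{g_j(t)^2}\frac{\ud\langle M(j)\rangle_t}{\ud t}\le|R_t|\gamma(t)+\iota(t),
\end{equation}
and $\gamma$ is integrable by Lemma \ref{variance}.

\step{(i) The basic estimate}
We show that, for $s\ge0$, $n\ge1$ and $0<\eps<1$,
\begin{equation}\label{basic}
\p_x\Big(|R_s|\le n,\ \int_s^\infty\iota\le\eps^3,\ \Delta_s(R)>2\eps\Big)\le17d\Big(\frac{n+2}{\eps^2}\int_s^\infty\gamma+\eps\Big).
\end{equation}
Let $\sigma=\inf\{t\ge s:|R_t|>n+2\text{ or }\int_s^t\iota>\eps^3\}$. The integral of \eqref{ratebound} over $[s,\sigma]$ is at most $b=(n+2)\int_s^\infty\gamma+\eps^3$. So a big jump occurs in $(s,\sigma]$ with probability at most $b$. Let $U$ be the process associated in Lemma \ref{maximal} with the martingales $\int_s^{t\wedge\sigma}\ud M(j)/g_j$. Then $\sup|U|>\eps$ with probability at most $16db/\eps^2$.

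Outside these two events, variation of constants in \eqref{ratio} gives
\[
|R_t-P(t,s)R_s|\le\eps+\eps^3<2\eps\qquad\text{for all finite } t\in[s,\sigma].
\]
If $|R_s|\le n$, then $|R_t|<n+2$ for these $t$. If also $\int_s^\infty\iota\le\eps^3$, right-continuity forces $\sigma=\infty$. This proves \eqref{basic}.

For $\tau>0$, the function $g(\cdot+\tau)$ is again a profile satisfying \eqref{H}. We write $R^\tau$ and $\iota^\tau$ for the corresponding processes. They satisfy \eqref{basic} with $\gamma(\cdot+\tau)$ in place of $\gamma$.

\step{(ii) Upper bound}
On $\{\int_0^\infty\iota<\infty\}$ we have $\int_0^\infty\iota^\tau\to0$ as $\tau\to\infty$, by \eqref{elementary} and dominated convergence. Also, $|R^\tau_0|\le1$ for large $\tau$. Thus \eqref{basic}, with $s=0$ and $n=1$, gives
\[
\limsup_{\tau\to\infty}\p_x\Big(\int_0^\infty\iota<\infty,\ \sup_t|R^\tau_t|>3\Big)\le17d\eps .
\]
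Since $\eps$ is arbitrary, \eqref{shift} shows that $R$ is a.s.\ bounded on $\{\int_0^\infty\iota<\infty\}$.

\step{(iii) Convergence}
By (ii) and \eqref{basic}, $\Delta_s(R)\to0$ in probability on $\{\int_0^\infty\iota<\infty\}$. As $\Delta_{s'}(R)\le2\Delta_s(R)$ for $s'\ge s$, the convergence is almost sure. Lemma \ref{consensus} provides finite random variables $W_C$ such that
\begin{equation}\label{Rlimit}
R_t(k)-\sum_CW_C\,p^C_k(t)\to0,\qquad k\in S .
\end{equation}

\step{(iv) Positivity of the limits}
Start the process from $g(\tau)$. It then vanishes off $S$, so $\iota^\tau=0$, and every coordinate of $P(t,0)R^\tau_0$ equals $1$. Letting $\tau\to\infty$ and then $\eps\downarrow0$ in \eqref{basic}, we obtain
\[
q(\tau):=\p_{g(\tau)}\big(X_t\ge\tfrac12g(t+\tau)\text{ for all }t\ge0\big)\longrightarrow1\qquad\text{as }\tau\to\infty .
\]
By the branching property, the same event has probability at least $q(\tau)$ from any larger initial state. The Markov property at time $s$ and \eqref{shift} yield
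\[
\p_x\Big(X_s\ge g(\tau),\ \liminf_{t\to\infty}\min_{k\in S}R_t(k)=0\Big)\le1-q(\tau).
\]
Let $s\to\infty$ and then $\tau\to\infty$. We see that the lower limit is a.s.\ positive on $\{\min_{k\in S}X_t(k)\to\infty\}$, so that every $W_C$ is positive. Since $\sum_Cp_k^C\to1$, \eqref{Rlimit} implies \eqref{equivalent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and Theorem \ref{finite}]
With finite means, \eqref{H} follows from \eqref{finitemean}. In both theorems, the assertions about $g$ are contained in Lemmas \ref{consensus} and \ref{variance}. On $\{\cS=S\}$, all types in $S$ tend to infinity by Proposition \ref{growing}(1). If no class is singular, then $\iota$ is integrable by Proposition \ref{growing}(2) and \eqref{elementary}. If the means are finite, it is integrable by Proposition \ref{growing}(3), because $g$ grows exponentially. In either case Proposition \ref{core} applies.
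\end{proof}

\subsection{Necessity of the test}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We assume that the event in the statement has positive probability, and deduce \eqref{H}. We may replace $h$ by a sample path belonging to this event, and so assume that it is c\`adl\`ag with all coordinates tending to infinity. Now use Proposition \ref{growing}(2) and the Markov property at a large time. We obtain a new initial state $x$, a constant $n$, and a c\`adl\`ag function $H\ge1$, which is a multiple of a translate of $h$, such that the event
\[
\Gamma=\Big\{\frac{H_j(t)}n\le X_t(j)\le H_j(t)\ \text{ for all }t\ge0,\ j\in S;\quad\sum_{i\notin S}\int_0^\infty X_t(i)\,\ud t<n\Big\}
\]
has $\p_x(\Gamma)>0$.

\step{(i) The means inside each class are finite}
Suppose that $k\in C\subset S$ and $\lambda_C=\infty$, and let $s>0$. By \eqref{means}, the branching property and the law of large numbers, $\p_y(X_s(k)\le Ky_k)\to0$ as $y_k\to\infty$, for every $K$ and uniformly in the other coordinates of $y$. Since $\p_x(\Gamma)>0$, it follows that $H_k(t+s)/H_k(t)\to\infty$.

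For $s\ge0$ consider the events
\[
B_s=\{X_t(k)=O(H_k(t+s))\},\qquad B_s'=\{X_t(k)=o(H_k(t+s))\}.
\]
We have just shown that the sets $B_s\setminus B_s'$ are pairwise disjoint. So there is $s>0$ with $\p_{e_i}(B_s)=\p_{e_i}(B_s')$ for every $i\in E$. A sum of two non-negative paths lies in $B_s$ if and only if both do. Hence $y\mapsto\p_y(B_s)$ is multiplicative and monotone, and equals $\prod_i\p_{e_i}(B_s)^{y_i}$. The same is true of $B_s'$, so $\p_y(B_s\setminus B_s')=0$ for all $y$. By the Markov property,
\[
\p_x(\Gamma)\le\p_x(B_0\setminus B_0')=\E_x\big[\p_{X_s}(B_s\setminus B_s')\big]=0,
\]
a contradiction. Thus $\lambda_C<\infty$ for all $C\subset S$, and $g$ is defined on $[0,\infty)$.

\step{(ii) Comparison with the profile}
We show that, for some $\tau\ge0$,
\begin{equation}\label{Hg}
H(t)\le g(t+\tau),\qquad t\ge0 .
\end{equation}
Let $Y$ solve \eqref{linear} with $Y(0)=H(0)$, and put $\zeta=\max_{j\in S}H_j/Y_j$. Let $R$ be as in \eqref{ratio}, and let $\widetilde P(t,u)$ be the stochastic matrices generated by the first term on its right-hand side. Let $\sigma$ be the first time that $X_t(j)>H_j(t)$ for some $j\in S$, or that $\sum_{i\notin S}\int_0^tX_u(i)\,\ud u$ reaches $n$. Then $\sigma=\infty$ on $\Gamma$, and $J$ vanishes before $\sigma$.

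Fix $t$ and $k\in S$, and consider $u\mapsto(\widetilde P(t,u)R_u)_k$ on $[0,t]$, stopped at $\sigma$ and with any jump of $J$ at $\sigma$ deleted. This process is non-negative and starts from a value at most $1$. By \eqref{ratio} and \eqref{elementary}, it is the sum of a local martingale and a drift with density at most $K\zeta(u)\sum_{i\notin S}X_u(i)$, where $K=\max_{i,j}|b_{ij}|$. Fatou's lemma gives
\[
\frac{\p_x(\Gamma)}n\,\frac{H_k(t)}{Y_k(t)}\le\E_x[R_t(k);\,t<\sigma]\le1+K\int_0^t\zeta(u)\,\E_x\Big[\sum_{i\notin S}X_u(i);\,u<\sigma\Big]\ud u .
\]
The last expectation has integral at most $n$ over $[0,\infty)$. By Gronwall's lemma, $\zeta$ is bounded.

The function $\widehat Y=(\sup\zeta)\,Y$ is at least $H$, and therefore $\widehat Y_j'\le\sum_{i\in S}\widehat Y_im_{ij}(\widehat Y_j)$. Choose $\tau$ with $g(\tau)\ge\widehat Y(0)$. The right-hand side of \eqref{ode} is locally Lipschitz, and its $j$th coordinate is non-decreasing in $g_i$ for $i\ne j$. The comparison principle for cooperative systems gives $\widehat Y(t)\le g(t+\tau)$, which proves \eqref{Hg}.

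\step{(iii) Convergence of the integral}
List the classes of $S$ as $C_1,C_2,\dots$, in such a way that no edge leads to an earlier class. Fix $l$, let $S'=C_1\cup\dots\cup C_{l-1}$, and suppose that $\beta_j$ is integrable for $j\in S'$. If $S'\neq\emptyset$, the restriction of $X$ to $(E\setminus S)\cup S'$ is an MCSBP with growth set $S'$, and the restriction of $g$ is a profile satisfying \eqref{H}. By Proposition \ref{core} and \eqref{shift},
\[
X_t(i)\asymp g_i(t+\tau)\qquad\text{a.s.\ on }\Gamma,\quad i\in S' .
\]
Let $j\in C_l$. On $\Gamma$ there is no jump with $z_j>H_j(t)$. The compensator of the number of such jumps, stopped at the first of them, has expectation at most $1$. Hence $\int_0^\infty X_t(i)\bar\mu_{ij}(H_j(t))\,\ud t<\infty$ a.s.\ on $\Gamma$. With \eqref{Hg}, this gives
\[
\int_0^\infty g_i(t+\tau)\,\bar\mu_{ij}(g_j(t+\tau))\,\ud t<\infty,\qquad i\in S' .
\]
For $i\in C_l$ the integral is finite by (i) and \eqref{finitemean}, and for $i$ in a later class it is zero. So $\beta_j$ is integrable, and \eqref{H} follows by induction on $l$.
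\end{proof}

\section{Proof of Theorem \ref{universal}}\label{sec:universal}

Take $\nu$ and $\rho$ from \eqref{nu}, and put $\chi(t,\theta)=\sum_{i\in S}\nu_iv_i(t,\theta e_k)$. By \eqref{laplace}, \eqref{psilower} and \eqref{nu}, there is $\eps>0$ such that $\partial_t\chi\ge\rho\chi$ whenever $\chi\le\eps$. Consequently
\begin{equation}\label{chi}
\chi(t+s,\theta)\ge\min\{\eps,\e^{\rho s}\chi(t,\theta)\},\qquad s,t\ge0 .
\end{equation}
The function $\chi(t,\cdot)$ is continuous, concave and strictly increasing. It vanishes at $0$, and by \eqref{chi} it is at least $\eps$ at $\theta=\eps/\nu_k$. We may therefore define $h(t)$ by $\chi(t,1/h(t))=\eps/2$. From \eqref{chi}, and then from concavity, we obtain
\begin{equation}\label{hprop}
\chi\big(t-s,1/h(t)\big)\le\tfrac12\eps\,\e^{-\rho s},\qquad h(t)\ge\e^{\rho s}h(t-s),\qquad0\le s\le t .
\end{equation}

\subsection{Bounds along a lattice}
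Let $t$ run through the large elements of $\eta\N$, where $\eta$ is given by Lemma \ref{spread}.

\step{(i) Lower bound}
Put $s=\delta^{-1}\log t$. By Markov's inequality, the Markov property at time $s$ and \eqref{laplace},
\[
\p_x\Big(\min_{i\in S}X_s(i)\ge t,\ X_t(k)\le h(t-s)\Big)\le\exp\Big(1-\frac{\eps t}{2|\nu|}\Big).
\]
The right-hand side is summable. In view of Proposition \ref{growing}(1), a.s.\ on $\{\cS=S\}$ we eventually have $X_t(k)>h(t-\delta^{-1}\log t)$.

\step{(ii) Upper bound}
Now put $s=2\rho^{-1}\log t$. For $0\le r\le t$, let $u(r)$ agree with $v(t-r,e_k/h(t+s))$ on $S$ and vanish elsewhere. By \eqref{hprop}, $\sup_r|u(r)|=O(t^{-2})$. For $i\in S$, the function $\psi_i$ depends only on the coordinates in $S$, so $u_i'=\psi_i(u)$.

Let $\sigma_n$ be the first time $r$ at which $\sum_{i\notin S}\int_0^rX(i)$ reaches $n$, or at which some $N_i$ with $i\notin S$ has an atom with $|z|>n$. On $\{\cS=S\}$, Proposition \ref{growing}(2) implies that these $N_i$ have finitely many atoms with $|z|>1$, and that $\sigma_n=\infty$ for large $n$, almost surely.

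Apply It\^o's formula to $1-\e^{-\bra{u(r)}{X_r}}$ up to time $t\wedge\sigma_n$, with the jump caused by such an atom deleted. As in \eqref{ito}, the types in $S$ contribute no drift. A type $i\notin S$ contributes at most $X_r(i)\sum_{j\in S}m_{ij}(n)u_j(r)$. Therefore
\[
(1-\e^{-1})\,\p_x\big(X_t(k)>h(t+s),\ \sigma_n=\infty\big)\le\bra{u(0)}x+nd\max_{i,j}|m_{ij}(n)|\,\sup_r|u(r)|=O(t^{-2}).
\]
By the Borel--Cantelli lemma, a.s.\ on $\{\cS=S\}$ we eventually have $X_t(k)\le h(t+2\rho^{-1}\log t)$.

\subsection{Extension to all times, and optimality}
Given a large real $t$, choose lattice points $t'\in[t-1-\eta,t-1]$ and $t''\in[t+1,t+1+\eta]$. On $\{\cS=S\}$, Proposition \ref{growing}(1) and Lemma \ref{spread} with $i=k$ give
\[
\kappa X_{t'}(k)\le X_t(k)\le\kappa^{-1}X_{t''}(k).
\]
By \eqref{hprop}, the factors $\kappa^{\pm1}$ can be absorbed into a bounded shift of the argument of $h$. This proves \eqref{clock} for any $K>\max\{1/\delta,2/\rho\}$.

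For the last assertion, take $X_0=e_1$ and
\[
\psi_1(u)=-u_1-\int_1^\infty(1-\e^{-u_2z})\,\tfrac12z^{-3/2}\,\ud z,\qquad\psi_2(u)=u_2 .
\]
Then $X_t(1)=\e^t$ and $\cS=E$. The variable $X_t(2)$ is at most the sum of a Poisson number, with mean $\e^t-1$, of independent variables with tail $r^{-1/2}$. Hence $\p_{e_1}(X_t(2)\le t\e^{2t})\to1$. If \eqref{clock} holds with $k=2$ for an increasing $h$, its lower bound forces $h(t-K\log t)\le t\e^{2t}$ for all large $t$. Using this at time $t+3K\log t$, we deduce from the upper bound that $X_t(2)\le2t^{1+6K}\e^{2t}$ eventually. On the other hand, jumps larger than $t^2\e^{2t}$ arrive at rate $1/t$ for $t\geq1$, and so occur at arbitrarily large times. Therefore $K\ge1/6$.\hfill$\square$

\end{document}
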